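\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NP}{\mathbf{NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gp}[1]{\langle #1 \rangle}

\title{Spherical equations in free metabelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Lysenok and Ushakov that solvability of
spherical equations in a non-abelian free metabelian group is NP-complete, and is decidable in
polynomial time when the number of variables is fixed.
\end{abstract}

\maketitle

\section{Introduction}

Let $c_1,\dots,c_m$ be elements of a group $G$. The {\em spherical quadratic equation} with
these coefficients is
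\begin{equation}\label{eq:spherical}
  z_1 c_1 z_1^{-1} \cdots z_m c_m z_m^{-1} = 1,
\end{equation}
where the variables $z_i$ range over $G$. It is solvable exactly when the product of the
conjugacy classes of $c_1,\dots,c_m$ contains the identity. Deciding this, for coefficients given
as words in the generators of $G$, is the {\em Diophantine problem} for spherical equations.

We take for $G$ the free metabelian group $M_n$ of a fixed rank $n\ge 2$. The cases $m=1$ and
$m=2$, that is, the word and conjugacy problems, go back to Magnus \cite{Magnus} and Matthews
\cite{Matthews}; see \cite{MRUV,Vassileva} for polynomial time algorithms. The general case was
settled by Lysenok and Ushakov \cite{LU}, who showed that the Diophantine problem for spherical
equations in $M_n$
\begin{itemize}
\item
is decidable in polynomial time for each fixed $m$ (Corollary \ref{co:upper} below);
\item
is $\NP$-complete when $m$ is unrestricted (Theorem \ref{th:complete} below).
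\end{itemize}

This note gives a simpler proof of both statements. Most of the work in \cite{LU} goes into a
criterion: \eqref{eq:spherical} is solvable if and only if certain cycles in a graph can be
translated so that they cancel. It is obtained by finding generators for the kernel of a map on
$1$-chains, using the second homology of a quotient of a cubical complex, and then realizing each
generator by a change of the variables, using commutator identities. The later extension to
orientable equations \cite{LU2} relies on the same kernel computation. Analogous criteria hold in
Baumslag--Solitar groups $BS(1,k)$ \cite{MU} and in wreath products of abelian groups \cite{UW}.

We avoid both the kernel computation and the commutator identities. Instead, we factor out the
stabilizer of the product of the conjugacy classes. One observation, applied twice, shows that
in the quotient the coefficients commute with the derived subgroup and with each other
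(Lemma \ref{le:cosets}). This works in every metabelian group. The criterion then follows because
the first homology group of a connected graph is the abelianization of its fundamental group.

Passing to the stabilizer of a product set is a familiar device, used in Kneser's addition
theorem; for a related argument with conjugacy classes of finite groups see
\cite[Lemma~2]{BCFM}. The two stages in Lemma \ref{le:cosets} correspond to the two families of
generators in \cite{LU}, and similar stages occur in bounds on commutator width \cite{AR}. Our
bound on the translations is a shortened form of the cluster argument of
\cite[Proposition~2.6]{LU}. For hardness we replace square packing by the bin packing equations
that Kharlampovich, Lysenok, Myasnikov and Touikan \cite{KLMT} introduced for free groups.

Apart from the fundamental group of a graph, we use two standard results: solvability of a system
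of linear equations over $\Z$ is decidable in polynomial time \cite{KB}, and {\sc 3-Partition} is
$\NP$-complete even when its input is written in unary \cite[Problem~SP15]{GJ}.

\subsection*{Preliminaries: paths and chains}

We write $[g,h]=ghg^{-1}h^{-1}$, and $G'$ for the derived subgroup of $G$. Let $F$ be the free
group on $a_1,\dots,a_n$, so that $M_n=F/F''$. The free abelian group $A=F/F'$ is written
multiplicatively. The image of $w\in F$ in $A$ is $\bar w$, the basis of $A$ consists of the
elements $x_j=\bar a_j$, and $|\alpha|$ is the word length of $\alpha\in A$ in this basis.

Let $L$ be a subgroup of $A$ and $R$ its preimage in $F$. Let $\Delta$ be the Cayley graph of
$F/R=A/L$: for every $v\in A/L$ and $1\le j\le n$ it has one edge $(v,j)$, labeled $a_j$, from $v$
to $vx_j$. Loops and multiple edges are retained. The group $C_1(\Delta)$ of {\em chains} is the
free abelian group on the edges. The group $A$ acts on $\Delta$ and on $C_1(\Delta)$ by
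translations, and $L$ acts trivially.

Read a word $w$ along $\Delta$, starting from the vertex $L$, and let $\tau(w)\in C_1(\Delta)$ be
the sum of the edges crossed, with a minus sign for each backward crossing. The path is closed
exactly when $w\in R$, and this identifies $R$ with $\pi_1(\Delta)$. We need two well-known facts
(cf.\ \cite{MRUV}):
\begin{gather}
  \tau\colon R\to C_1(\Delta) \text{ is a homomorphism with kernel } R', \label{eq:kernel}\\
  \tau(uwu^{-1})=\bar u\,\tau(w) \quad\text{for } u\in F,\ w\in R. \label{eq:shift}
\end{gather}
Indeed, chains add when closed paths are concatenated, so $\tau$ is a homomorphism on $R$ and
vanishes on $R'$. A spanning tree of $\Delta$ gives a free basis $\{r_e\}$ of $R$, indexed by the
edges $e$ outside the tree, and the exponent sum of $r_e$ in $w\in R$ is the coefficient of $e$ in
$\tau(w)$. So $\tau(w)=0$ implies $w\in R'$, which proves \eqref{eq:kernel}. In \eqref{eq:shift}
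the path goes to the vertex $\bar uL$, follows the closed path labeled $w$ there, and returns the
way it came.

\section{Spherical quadratic equations}

We begin with a lemma on arbitrary metabelian groups.

\begin{lemma}\label{le:cosets}
Let $G$ be a metabelian group, let $D_1,\dots,D_m$ be the conjugacy classes of
$c_1,\dots,c_m\in G$, and put
$$
  S=D_1\cdots D_m, \qquad K=\gp{G',c_1,\dots,c_m}.
$$
Then $K'S=S$. In particular, $1\in S$ if and only if $S$ meets $K'$.
\end{lemma}

\begin{proof}
The subgroup $T=\{t\in G\mid tS=S\}$ is normal, since $S$ is invariant under conjugation. We have
to show that the image of $K$ in $G/T$ is abelian. As $S$ is a union of cosets of $T$, the image
of $S$ in $G/T$ has trivial stabilizer. Replacing $G$ by $G/T$ and the $c_i$ by their images, we
may therefore assume that $T=1$. We claim:
\begin{equation}\tag{$*$}
  \text{if $g\in G$ centralizes $G'$, then $g$ commutes with every $c_i$.}
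\end{equation}
Put $t=[g,c_i]$. Each $d\in D_i$ has the form $c_iu$ with $u\in G'$, so
$gdg^{-1}=gc_ig^{-1}u=td$. Hence $tD_i=gD_ig^{-1}=D_i$. Since $tD_j=D_jt$ for all $j$, it follows
that $tS=S$. Thus $t=1$, as claimed.

The group $G'$ is abelian, so $(*)$ applies to its elements and shows that each $c_j$ centralizes
$G'$. Now $(*)$ applies to $g=c_j$ and shows that the $c_j$ commute with each other. So $K$ is
abelian.
\end{proof}

From now on the coefficients $c_1,\dots,c_m$ are words in $a_1^{\pm1},\dots,a_n^{\pm1}$ of total
length $\ell$, and $R$, $\Delta$, $\tau$ are those associated with the subgroup
$$
  L=\gp{\bar c_1,\dots,\bar c_m}.
$$
Thus $R=\gp{F',c_1,\dots,c_m}$. We can now deduce the criterion of \cite[Corollary~2.5]{LU}.

\begin{proposition}\label{pr:criterion}
Equation \eqref{eq:spherical} is solvable in $M_n$ if and only if
\begin{equation}\label{eq:cancel}
  \sum_{i=1}^m \alpha_i\,\tau(c_i)=0
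\end{equation}
for some $\alpha_1,\dots,\alpha_m\in A$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{le:cosets} to $G=F/F''$, where $K=R/F''$ and $K'=R'/F''$. It shows that
\eqref{eq:spherical} is solvable if and only if
$$
  u_1c_1u_1^{-1}\cdots u_mc_mu_m^{-1}\in R'
$$
for some $u_1,\dots,u_m\in F$. Every factor $u_ic_iu_i^{-1}$ lies in $R$, so by \eqref{eq:kernel}
and \eqref{eq:shift} this condition is equivalent to $\sum_i \bar u_i\,\tau(c_i)=0$.
\end{proof}

\begin{proposition}\label{pr:bound}
If \eqref{eq:cancel} has a solution, then it has one with $|\alpha_i|\le\ell$ for all $i$.
\end{proposition}

\begin{proof}
Given a solution, let $p_i$ be the closed path in $\Delta$ with label $c_i$ starting at
$\alpha_iL$. Its chain is $\alpha_i\tau(c_i)$. Let $Y$ be a connected component of the subgraph
$p_1\cup\dots\cup p_m$, and choose a vertex $\beta L$ of $Y$. Since $Y$ has at most $\ell$ edges,
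for each $p_i\subseteq Y$ there is a path from $\beta L$ to $\alpha_iL$ whose label $u_i$ has
length at most $\ell$. Then $\bar u_iL=\beta^{-1}\alpha_iL$, and so
$$
  \sum_{p_i\subseteq Y}\bar u_i\,\tau(c_i)=\beta^{-1}\sum_{p_i\subseteq Y}\alpha_i\,\tau(c_i)=0.
$$
The last equality follows from \eqref{eq:cancel}, because distinct components have no common
edges. Summing over all $Y$, we see that $\bar u_1,\dots,\bar u_m$ is a solution.
\end{proof}

\begin{corollary}\label{co:upper}
Solvability of \eqref{eq:spherical} in $M_n$ is a problem in $\NP$. For each fixed $m$ it is
decidable in polynomial time.
\end{corollary}

\begin{proof}
By Propositions \ref{pr:criterion} and \ref{pr:bound}, the equation is solvable exactly when
\eqref{eq:cancel} holds for some tuple with all $|\alpha_i|\le\ell$. Given such a tuple, we read
the words $c_i$ and write the left side of \eqref{eq:cancel} as a sum of $\ell$ terms
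$\pm(\gamma L,j)$ with $|\gamma|\le 2\ell$. Two edges $(\gamma L,j)$ and $(\delta L,k)$ coincide
if and only if $j=k$ and $\gamma^{-1}\delta\in L$. The latter condition is the solvability of a
system of $n$ linear equations in $m$ integer unknowns. So we can collect terms and test
\eqref{eq:cancel} in polynomial time \cite{KB}, and the problem is in $\NP$. There are at most
$(2\ell+1)^{nm}$ tuples, so for fixed $m$ we can test all of them in polynomial time.
\end{proof}

It remains to prove hardness. We reduce from the {\em exact bin packing problem}:
\begin{itemize}
\item
{\em Input:} Positive integers $s_1,\dots,s_k$, $B$ and $N$, in unary.
\item
{\em Question:} Is there a partition $\{1,\dots,k\}=J_0\sqcup\dots\sqcup J_{N-1}$ with
$\sum_{i\in J_q}s_i=B$ for every $q$?
\end{itemize}
This problem is $\NP$-hard, since {\sc 3-Partition} is its special case with $k=3N$,
$\sum_i s_i=NB$ and $B/4<s_i<B/2$. Following \cite{KLMT}, we assign to an input the equation
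\begin{equation}\label{eq:bins}
  z_0\,[a_1^B,a_2^N]^{-1}z_0^{-1}\cdot\prod_{i=1}^k z_i\,[a_1^{s_i},a_2]\,z_i^{-1}=1,
\end{equation}
which can be written down in polynomial time.

\begin{theorem}\label{th:complete}
For every $n\ge2$, solvability of spherical equations in $M_n$ is $\NP$-complete.
\end{theorem}

\begin{proof}
By Corollary \ref{co:upper}, it suffices to show that \eqref{eq:bins} is solvable in $M_n$ if and
only if the required partition exists. The coefficients of \eqref{eq:bins} lie in $F'$. Hence $L$
is trivial, $\Delta$ is the standard grid on $\Z^n$, and $C_1(\Delta)$ is a free module over the
integral domain $\Z[A]=\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$. The boundary of a rectangle is the sum of
the boundaries of its unit squares, that is,
$$
  \tau([a_1^s,a_2^t])=\rho_{s,t}\,\tau([a_1,a_2]),
  \qquad\text{where}\quad
  \rho_{s,t}=\sum_{p=0}^{s-1}\sum_{q=0}^{t-1}x_1^px_2^q .
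$$
Apply Proposition \ref{pr:criterion}, cancel the nonzero chain $\tau([a_1,a_2])$, and divide by
$\alpha_0$. We find that \eqref{eq:bins} is solvable if and only if
\begin{equation}\label{eq:tiling}
  \sum_{i=1}^k\alpha_i\,\rho_{s_i,1}=\rho_{B,N}
\end{equation}
for some $\alpha_1,\dots,\alpha_k\in A$.

Suppose that \eqref{eq:tiling} holds, and let $q_i$ be the exponent of $x_2$ in $\alpha_i$.
Setting $x_j=1$ for all $j\ne2$ gives
$$
  \sum_{i=1}^k s_i\,x_2^{q_i}=B\,(1+x_2+\dots+x_2^{N-1}).
$$
As the $s_i$ are positive, the sets $J_q=\{i\mid q_i=q\}$, $0\le q<N$, form the required
partition.

Conversely, given a partition, for $i\in J_q$ put $\alpha_i=x_1^px_2^q$, where $p$ is the sum of
the $s_j$ with $j\in J_q$ and $j<i$. Then
$\sum_{i\in J_q}\alpha_i\rho_{s_i,1}=x_2^q\rho_{B,1}$, and summing over $q$ gives
\eqref{eq:tiling}.
\end{proof}

\end{document}
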